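# Sharp dimension bounds for reducible highest weight representations of the $sl_2$ loop algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest possible dimension of a highest weight representation of the $sl_2$ loop algebra with given evaluation parameters and a given minimal reduction relation. The main tool is a family of criteria, expressed by Hankel determinants and by powers of lowering operators, whose first member is Deguchi's irreducibility criterion. It follows that Deguchi's conjecture on the dimension $2^r$ holds exactly when at most one evaluation parameter is repeated, with multiplicity at most three. For one parameter of multiplicity $r$, the true minimum is $r+1+\binom{r+1}{3}$. We also find all highest weights that admit only finitely many finite-dimensional highest weight representations.

## 1 Introduction

At roots of unity the six-vertex model and the XXZ spin chain have large spectral degeneracies, which come from an action of the $sl_2$ loop algebra [1]. In suitable sectors a regular Bethe state is a highest weight vector for this action [2]. The size of its multiplet is therefore the dimension of a highest weight representation. Such a representation need not be irreducible, so the highest weight alone does not fix the dimension.

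Let us review what is known. Suppose that $\Omega$ generates a finite-dimensional highest weight representation $V$. Let $a_1,\dots,a_s$ be its distinct evaluation parameters, with multiplicities $m_1,\dots,m_s$, and put $r=\sum m_j$. Chari and Pressley [5] proved that $V$ is a quotient of the Weyl module, which has dimension $2^r$. The vector $\Omega$ obeys a minimal reduction relation
$$
\Big(x^-\otimes\prod_{j=1}^s(t-a_j)^{n_j}\Big)\,\Omega=0,\qquad 1\le n_j\le m_j. \tag{1}
$$
Deguchi stated in [3], and proved in [4], that $V$ is irreducible if and only if all $n_j=1$. At the opposite extreme, Conjecture 1 of [3] asserts that $\dim V=2^r$ if all $n_j=m_j$. An algorithm for listing reducible representations, which relies on conjectured relations, was proposed in [4].

Later work identified the *largest* representation satisfying (1). It is a tensor product of truncated Weyl modules, of dimension
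$$
\prod_{j=1}^s\ \prod_{b=0}^{n_j-1}\Big(1+\Big\lfloor \frac{m_j+b}{n_j}\Big\rfloor\Big) \tag{2}
$$
(see [6, 7]). Kodera and Naoi [8] determined the Loewy series of Weyl modules. Their description of the socle already implies that the conjecture fails for one parameter of multiplicity four. These results do not say how *small* $V$ can be.

In this paper we answer that question. Theorem 1 extends the irreducibility criterion to a family of representations running from the irreducible one to the Weyl module. For each member it gives the dimension, a test for $V$ to be a quotient of it, and a test for it to be a quotient of $V$. Theorem 2 gives the sharp bound
$$
\dim V\ \ge\ \prod_{j}(m_j+1)\cdot\Bigg(1+\sum_{j}\frac{\binom{n_j+1}{3}+(m_j-n_j)\lfloor n_j^2/4\rfloor}{m_j+1}\Bigg) \tag{3}
$$
for all $m_j$ and $n_j$. Theorem 3 decides when a complete list of highest weight representations, as sought in [4], is finite.

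Several ingredients have earlier sources. The realization of Weyl modules by symmetric tensors goes back to [5], and its relation to the cohomology of Grassmannians is discussed in [9]. Determinants of lowering operators were found by Wilson [10] as singular vectors in an infinite-dimensional module of highest weight zero. Recently Ercan [11, Appendix B] studied the ideals of the coinvariant algebra generated by $\prod_{i\in S}z_i\prod_{i<i'\in S}(z_i-z_{i'})$ with $|S|$ fixed, and described their annihilators and graded characters using descents. The filtration of §3.2 is closely related to these ideals through Schur–Weyl duality, and we claim no priority for its character. We need finer information, which we prove directly: each sector of each layer is a complete intersection, and symmetric polynomials act on the layer by endomorphisms.

## 2 Loop algebra generators localized at the parameters

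Let $x^\pm,h$ be the standard basis of $sl_2$, and let $U$ be the enveloping algebra of $sl_2\otimes\mathbb C[t,t^{-1}]$. For a Laurent polynomial $p$, write $x^\pm[p]=x^\pm\otimes p$ and $h[p]=h\otimes p$.

Fix distinct nonzero numbers $a_1,\dots,a_s$ and positive integers $m_1,\dots,m_s$. Choose polynomials $\pi_j$ with $\pi_j\equiv\delta_{ij}$ modulo $(t-a_i)^{m_i}$ for all $i$. The operators
$$
F_{j,n}=x^-[\pi_j(t)(t-a_j)^n]\qquad(n\ge0)
$$
commute with one another. Let
$$
\mathcal K=\{\mathbf k=(k_1,\dots,k_s)\in\mathbb Z^s: 0\le 2k_j\le m_j\},
$$
ordered componentwise, and put $|\mathbf k|=\sum k_j$. For $\mathbf k\in\mathcal K$ we define
$$
\Delta_{\mathbf k}=\prod_j\det\big(F_{j,u+v-1}\big)_{1\le u,v\le k_j},\qquad
\Gamma_{\mathbf k}=\prod_j\big(F_{j,m_j-k_j}\big)^{k_j},\qquad
d(\mathbf k)=\prod_j\binom{m_j+1}{2k_j+1}.
$$
An empty determinant equals 1. A *lower set* is a nonempty subset $\mathcal D\subset\mathcal K$ such that $\mathbf l\le\mathbf k\in\mathcal D$ and $\mathbf l\in\mathcal K$ imply $\mathbf l\in\mathcal D$.

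## 3 Highest weight representations

### 3.1 The Weyl module and its sectors

We consider finite-dimensional representations $V=U\Omega$ with $\Omega\neq0$ and
$$
x^+[p]\,\Omega=0,\qquad h[p]\,\Omega=\sum_j m_j\,p(a_j)\,\Omega. \tag{4}
$$
Every nontrivial finite-dimensional highest weight representation has this form for some $a_j,m_j$ [4, 5]. *Sector $l$* is the eigenspace on which $h[1]=r-2l$.

We use the following theorem of [5]: among the representations (4) there is one, $W$, of which all the others are quotients, and $\dim W=2^r$. Thus $V=W/K$ for a proper submodule $K$. Since sector 0 is a line, $W/K$ is a quotient of $W/K'$ if and only if $K'\subset K$. In particular, different submodules give non-isomorphic representations.

Let us construct $W$. Put $\mathfrak g=sl_2\otimes\mathbb C[z]$, and write $E_n,F_n,H_n$ for $x^+\otimes z^n$, $x^-\otimes z^n$, $h\otimes z^n$. Let $R$ be the quotient of $\mathbb C[z_1,\dots,z_m]$ by the ideal generated by the homogeneous symmetric polynomials of positive degree. Define
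$$
W(m)=\big((\mathbb C^2)^{\otimes m}\otimes R\big)^{S_m},
$$
with $X\otimes z^n$ acting as $\sum_i X^{(i)}z_i^n$.

We label spin configurations by the set $I\subset\{1,\dots,m\}$ of down spins. A vector of $W(m)$ is then a family $w_I\in R$ with $w_{\sigma I}=\sigma w_I$ for $\sigma\in S_m$. Put $p_n(I)=\sum_{i\in I}z_i^n$. In $R$ we have
$$
p_n(I^c)=-p_n(I)\qquad(n\ge1). \tag{5}
$$
The action is
$$
(F_nw)_I=\sum_{i\in I}z_i^n\,w_{I\setminus i},\qquad
(E_nw)_I=\sum_{i\notin I}z_i^n\,w_{I\cup i}, \tag{6}
$$
together with $(H_0w)_I=(m-2|I|)w_I$ and $(H_nw)_I=-2p_n(I)w_I$ for $n\ge1$.

Sector $l$ consists of the families supported on $|I|=l$. It is the graded ring $R_l\cong R^{S_l\times S_{m-l}}$, the cohomology ring of the Grassmannian of $l$-planes in $\mathbb C^m$. We use these standard facts [12]:

- $R_l$ is generated by the $p_n(I)$. The Schur polynomials in $(z_i)_{i\in I}$ whose diagrams fit in an $l\times(m-l)$ box form a basis, and the other Schur polynomials vanish.
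- Its Hilbert series is the Gaussian binomial coefficient $\binom ml_\tau$.
- It satisfies Poincaré duality, with socle spanned by $\prod_{i\in I}z_i^{m-l}$.

Let $\Omega=1\in R_0$. By (6), for $|I|=l$,
$$
(F_{c_1}\cdots F_{c_l}\Omega)_I=\sum_{\text{orderings }(i_1,\dots,i_l)\text{ of }I}z_{i_1}^{c_1}\cdots z_{i_l}^{c_l}. \tag{7}
$$
Since $z_i^m=0$ in $R$, the substitution $t=a+z$ makes $W(m)$ a $U$-module for any $a\ne0$.

**Lemma 1.** (a) We have $W\cong\bigotimes_jW(m_j)$, with $t=a_j+z$ in the $j$th factor. The operator $F_{j,n}$ acts as $F_n$ on that factor. Every operator $X_1\otimes\cdots\otimes X_s$ with $X_j\in U(\mathfrak g)$ comes from $U$.

(b) For $\mathbf k\in\mathcal K$, the vector $\Gamma_{\mathbf k}\Omega$ is a nonzero element of $R_{\mathbf k}=\bigotimes_jR_{k_j}$. It belongs to every submodule that meets $R_{\mathbf k}$ nontrivially.

*Proof.* By (7), $F_0^l\Omega$ is $l!$ times the unit of $R_l$, and the $H_n$ generate $R_l$ from it. So $W(m)$ is generated by $\Omega$ and has dimension $2^m$. By the Chinese remainder theorem, the loop algebra maps onto $\bigoplus_j sl_2\otimes\mathbb C[z]/(z^{m_j})$. Hence the tensor product satisfies (4), is generated by $\Omega$, and has dimension $2^r$. This proves (a).

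A submodule is stable under the $H_n$ of each factor, so it meets the local ring $R_{\mathbf k}$ in an ideal. By (7), $\Gamma_{\mathbf k}\Omega$ spans the socle of this ring, which lies in every nonzero ideal. ∎

In particular, sector 1 of $W$ is $\bigoplus_j\mathbb C[y]/(y^{m_j})$, where $y^n$ in the $j$th summand is $F_{j,n}\Omega$. A proper submodule meets it in $\bigoplus_j(y^{n_j})$ for some $n_j\le m_j$. We have $n_j\ge1$, because $x^+[1]F_{j,0}\Omega=m_j\Omega$. These are the exponents in (1), and we call them the *orders* of $V$.

### 3.2 The case of a single evaluation parameter

We work in $W(m)$. For $k\ge0$ put
$$
Y_k=\mathbb C[y_1,\dots,y_k]^{S_k},\qquad B_k=Y_k[p_1,p_2,\dots],
$$
with $\deg y_\alpha=1$ and $\deg p_n=n$. For $b\in B_k$ and $|S|=k$, let $b(I;S)\in R$ be the value of $b$ at $p_n=p_n(I)$ and $y=(z_i)_{i\in S}$. Put
$$
\delta(S)=\prod_{i\in S}z_i\prod_{i<i'\in S}(z_i-z_{i'})^2,
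$$
which has degree $k^2$. We define linear maps $T_{k,l}:B_k\to R_l$ by
$$
(T_{k,l}b)_I=\sum_{S\subset I,\ |S|=k}\delta(S)\,b(I;S), \tag{8}
$$
and set $N_k=\bigoplus_lT_{k,l}(B_k)$. Note that $N_0=W(m)$.

**Lemma 2.** We also have
$$
(T_{k,l}b)_I=(-1)^k\sum_{S\subset I^c,\ |S|=k}\delta(S)\,b(I;S). \tag{9}
$$
Consequently $N_k$ lies in the sectors $k\le l\le m-k$.

*Proof.* The factors $p_n(I)$ can be taken outside both sums, so we may assume $b\in Y_k$. The polynomial $\delta$ vanishes when two variables coincide. Hence, for any set $J$, the sum of $\delta b$ over the $k$-subsets of $J$ is $1/k!$ times its sum over $J^k$.

Every monomial $y_1^{c_1}\cdots y_k^{c_k}$ of $\delta b$ has all $c_\alpha\ge1$, and its sum over $J^k$ is $p_{c_1}(J)\cdots p_{c_k}(J)$. Now compare $J=I$ with $J=I^c$, using (5). ∎

**Lemma 3.** (a) For each $l$ and each $X\in\{E_n,F_n,H_n\}$, there is a $Y_k$-linear map $b\mapsto b'$ on $B_k$ such that $X\,T_{k,l}b=T_{k,l'}b'$, where $l'=l-1,\ l+1,\ l$ respectively.

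(b) $N_k$ is the submodule generated by $\det(F_{u+v-1})_{1\le u,v\le k}\,\Omega$, and $N_{k+1}\subset N_k$.

*Proof.* (a) The case of $H_n$ is clear. Using (8) for $F_n$ and (9) for $E_n$, we obtain
$$
(F_nT_{k,l}b)_I=\sum_{S\subset I}\delta(S)\sum_{i\in I\setminus S}z_i^n\,b(I\setminus i;S),
$$
$$
(E_nT_{k,l}b)_I=(-1)^k\sum_{S\subset I^c}\delta(S)\sum_{i\in I^c\setminus S}z_i^n\,b(I\cup i;S).
$$
Substitute $p_c(I\setminus i)=p_c(I)-z_i^c$ in the first inner sum and $p_c(I\cup i)=p_c(I)+z_i^c$ in the second, and expand in powers of $z_i$. For $c\ge1$, the sum of $z_i^c$ is $p_c(I)-p_c(S)$ in the first case and $-p_c(I)-p_c(S)$ in the second. For $c=0$ it is a constant depending only on $m,k,l$.

So each inner sum has the form $b'(I;S)$, with $b'$ depending $Y_k$-linearly on $b$. Apply (8) or (9) to $b'$.

(b) By (a), $N_k$ is a submodule. By (7) and the Vandermonde formula,
$$
\det(F_{u+v-1})_{1\le u,v\le k}\,\Omega=T_{k,k}1.
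$$
In sector $k$ we have $S=I$, so the $H_n$ generate all $T_{k,k}f$ with $f\in Y_k$ from this vector. Next, $F_0^{l-k}T_{k,k}f=(l-k)!\,T_{k,l}f$. Applying the $H_n$ again gives all of $T_{k,l}(B_k)$.

Finally, $(k+1)T_{k+1,l}1=T_{k,l}b$, where $b\in B_k$ is given by
$$
b(I;S)=\sum_{i\in I}z_i\prod_{i'\in S}(z_i-z_{i'})^2.
$$
Hence the generator of $N_{k+1}$ lies in $N_k$. ∎

Let us find relations in the layer $L_k=N_k/N_{k+1}$. Put
$$
Q(u)=\prod_{\alpha=1}^k(1-y_\alpha u)=\sum_{d=0}^kQ_du^d,\qquad
\mathcal E(u)=\exp\Big(-\sum_{n\ge1}\frac{p_nu^n}{n}\Big).
$$
Define elements of $B_k$ by
$$
\rho_n=\sum_{d=0}^kQ_d\,p_{n+k+1-d}\quad(n\ge0),\qquad
\frac{\mathcal E}{Q}=\sum_n\alpha_nu^n,\qquad
\frac1{\mathcal E Q}=\sum_n\beta_nu^n.
$$
For $k\le l\le m-k$, let $C_{k,l}$ be the quotient of $B_k$ by the ideal generated by
$$
\rho_n\ \ (n\ge0),\qquad \alpha_n\ \ (l-k<n\le l),\qquad \beta_n\ \ (m-l-k<n\le m-l).
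$$

**Lemma 4.** $T_{k,l}$ induces a surjection from $C_{k,l}$ onto sector $l$ of $L_k$.

*Proof.* For $S\subset I$, the series $\mathcal E/Q$ evaluates to $\prod_{i\in I\setminus S}(1-z_iu)$, which has degree at most $l-k$. By (8), $T_{k,l}(b\alpha_n)=0$ for all $b$ and all $n>l-k$.

For $S\subset I^c$, the series $1/(\mathcal EQ)$ evaluates to $\prod_{i\in I^c\setminus S}(1-z_iu)$, by (5). By (9), $T_{k,l}(b\beta_n)=0$ for all $b$ and all $n>m-l-k$.

It remains to show that $T_{k,l}(b\rho_n)\in N_{k+1}$. We may take $b=f\in Y_k$. We have
$$
\rho_n(I;S)=\sum_{i\in I}z_i^{n+1}\prod_{i'\in S}(z_i-z_{i'}),
$$
and only the terms with $i\notin S$ contribute. Grouping the terms of (8) according to $S\cup i$ gives $T_{k,l}(f\rho_n)=T_{k+1,l}\tilde f$, where
$$
\tilde f=\sum_{\alpha=1}^{k+1}\frac{y_\alpha^n\,f(y_1,\dots,\widehat{y_\alpha},\dots,y_{k+1})}{\prod_{\beta\ne\alpha}(y_\alpha-y_\beta)}.
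$$
This is an antisymmetric polynomial divided by the Vandermonde determinant, so $\tilde f\in Y_{k+1}$. ∎

**Lemma 5.** $C_{k,l}$ is a graded complete intersection with Hilbert series $\binom lk_\tau\binom{m-l}k_\tau$. Its socle is its one-dimensional component of top degree $k(m-2k)$.

*Proof.* The relations $\rho_n=0$ eliminate $p_{k+1},p_{k+2},\dots$. They leave the polynomial ring in the $2k$ variables $p_1,\dots,p_k,Q_1,\dots,Q_k$. Over this ring,
$$
\varpi(u)=Q(u)\sum_{n\ge1}p_nu^{n-1}
$$
is a polynomial of degree less than $k$. The two series $\Phi=\mathcal E^{\pm1}/Q$ satisfy
$$
Q\,\Phi'=(\mp\varpi-Q')\,\Phi.
$$
Comparing coefficients of $u^{n-1}$ expresses $n\Phi_n$ as a linear combination of $\Phi_{n-1},\dots,\Phi_{n-k}$.

At a common zero in $\mathbb C^{2k}$ of the $2k$ remaining relations, each series has $k$ consecutive vanishing coefficients. So both series are polynomials. Their product $Q^{-2}$ is then a polynomial, which forces $Q=1$. Now $\mathcal E$ and $1/\mathcal E$ are both polynomials, so $\mathcal E=1$. Thus the only common zero is the origin.

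The $2k$ homogeneous relations therefore form a regular sequence, and the Hilbert series is
$$
\prod_{n=1}^k\frac{(1-\tau^{l-k+n})(1-\tau^{m-l-k+n})}{(1-\tau^n)^2}.
$$
Its degree is $k(l-k)+k(m-l-k)=k(m-2k)$. An Artinian graded complete intersection is Gorenstein, which gives the last assertion. ∎

**Proposition 1.** Let $0\le2k\le m$.

(a) Sector $l$ of $L_k$ is isomorphic to $C_{k,l}$ for $k\le l\le m-k$, and $\dim L_k=\binom{m+1}{2k+1}$.

(b) Multiplication in the rings $C_{k,l}$ defines an action of $Y_k$ on $L_k$ that commutes with $\mathfrak g$.

(c) Every nonzero submodule of $L_k$ has nonzero sector $k$.

*Proof.* (a) By Lemmas 4 and 5, sector $l$ of $L_k$ has dimension at most $\binom lk\binom{m-l}k$. These dimensions add up over $k$ to $\dim R_l=\binom ml$. Since $\sum_k\binom lk\binom{m-l}k=\binom ml$, every surjection in Lemma 4 is bijective. Summing over $l$ gives $\binom{m+1}{2k+1}$.

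(b) This follows from (a) and Lemma 3(a).

(c) Let $K$ be the sum of all submodules of $L_k$ whose sector $k$ is zero. It is preserved by every endomorphism of $L_k$, hence by $Y_k$. It is also preserved by the $H_n$. So its sector $l$ is an ideal of $C_{k,l}$.

If $K\ne0$, it therefore contains the top component of some $C_{k,l}$. By Lemma 5, the top degree does not depend on $l$. The top components together form an $sl_2$-module in which each of the weights $m-2k,m-2k-2,\dots,2k-m$ occurs once. This module is irreducible, so $K$ contains all of it. Its highest weight vector lies in sector $k$, a contradiction. ∎

**Proposition 2.** Let $0\le2k\le m$ and $w\in W(m)$. Then $w\in N_{k+1}$ if and only if $Xw$ has zero component in sector $k$ for all $X\in U(\mathfrak g)$.

*Proof.* If $w\in N_{k+1}$, use Lemma 2. Otherwise $w\in N_i\setminus N_{i+1}$ for some $i\le k$. By Proposition 1(c), $U(\mathfrak g)w$ contains a nonzero vector of sector $i$. Since $i\le k\le m/2$, the operator $F_0^{k-i}$ maps it to a nonzero vector of sector $k$. ∎

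### 3.3 The case of several evaluation parameters

We return to $W=\bigotimes_jW(m_j)$. For $\mathbf k\in\mathcal K$ and a lower set $\mathcal D$, define
$$
N_{\mathbf k}=\bigotimes_jN_{k_j},\qquad
N^{\mathbf k}=\sum_{\mathbf l\not\le\mathbf k}N_{\mathbf l},\qquad
N(\mathcal D)=\sum_{\mathbf l\notin\mathcal D}N_{\mathbf l},\qquad
M(\mathcal D)=W/N(\mathcal D),
$$
where the sums run over $\mathbf l\in\mathcal K$.

Split the filtration of each factor as a vector space, compatibly with the sectors. Then $W=\bigoplus_{\mathbf l}L'_{\mathbf l}$ with $\dim L'_{\mathbf l}=d(\mathbf l)$, and $N_{\mathbf k}=\bigoplus_{\mathbf l\ge\mathbf k}L'_{\mathbf l}$. It follows that
$$
W/N^{\mathbf k}=\bigotimes_jW(m_j)/N_{k_j+1},\qquad
N(\mathcal D)=\bigoplus_{\mathbf l\notin\mathcal D}L'_{\mathbf l}=\bigcap_{\mathbf k\in\mathcal D}N^{\mathbf k}. \tag{10}
$$

**Lemma 6.** A submodule $K\subset W$ lies in $N^{\mathbf k}$ if and only if $\Gamma_{\mathbf k}\Omega\notin K$.

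*Proof.* By Lemma 2, $N^{\mathbf k}\cap R_{\mathbf k}=0$. Hence $\Gamma_{\mathbf k}\Omega\notin N^{\mathbf k}$.

Conversely, suppose $w\in K\setminus N^{\mathbf k}$. Consider the maps $W(m_j)\to R_{k_j}$ obtained by applying an element of $U(\mathfrak g)$ and projecting to sector $k_j$. By Proposition 2 they separate the points of $W(m_j)/N_{k_j+1}$. By (10), their tensor products separate the points of $W/N^{\mathbf k}$. These tensor products preserve $K$, by Lemma 1(a). So $K\cap R_{\mathbf k}\ne0$, and Lemma 1(b) gives $\Gamma_{\mathbf k}\Omega\in K$. ∎

**Theorem 1.** For every lower set $\mathcal D$,
$$
\dim M(\mathcal D)=\sum_{\mathbf k\in\mathcal D}\ \prod_{j=1}^s\binom{m_j+1}{2k_j+1}.
$$
For every finite-dimensional representation $V=U\Omega$ with highest weight (4):

(i) $V$ is a quotient of $M(\mathcal D)$ if and only if $\Delta_{\mathbf k}\Omega=0$ for every minimal element $\mathbf k$ of $\mathcal K\setminus\mathcal D$.

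(ii) $M(\mathcal D)$ is a quotient of $V$ if and only if $\Gamma_{\mathbf k}\Omega\ne0$ for every maximal element $\mathbf k$ of $\mathcal D$.

*Proof.* The dimension follows from (10). Write $V=W/K$. By Lemmas 1(a) and 3(b), $N_{\mathbf k}$ is generated by $\Delta_{\mathbf k}\Omega$ and decreases as $\mathbf k$ increases. So the condition in (i) is equivalent to $N(\mathcal D)\subset K$.

The submodule $N^{\mathbf k}$ also decreases as $\mathbf k$ increases. By Lemma 6 and (10), the condition in (ii) is equivalent to $K\subset N(\mathcal D)$. ∎

Let us look at the two ends of this family. For $\mathcal D=\{\mathbf 0\}$, condition (ii) always holds, so $M(\mathcal D)$ is the irreducible representation. Condition (i) then says that $F_{j,1}\Omega=0$ for all $j$, which is the criterion of [3, 4]. For $\mathcal D=\mathcal K$, part (ii) gives a correct form of the conjecture of [3]:
$$
\dim V=2^r\iff\prod_j\big(F_{j,\lceil m_j/2\rceil}\big)^{\lfloor m_j/2\rfloor}\,\Omega\ne0.
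$$

Put $\mathcal D_k=\{\mathbf k\in\mathcal K:|\mathbf k|\le k\}$.

**Corollary 1.** Let $0\le2k\le r$. Sector $k$ of $V$ has the maximal dimension $\binom rk$ if and only if $M(\mathcal D_k)$ is a quotient of $V$. In particular, for $s=1$ the smallest such $V$ has dimension $\sum_{i=0}^{2k+1}\binom ri$.

*Proof.* Suppose that sector $k$ of $K$ is zero. Since $x^-[1]$ is injective on sector $l$ for $2l<r$, all sectors $l\le k$ of $K$ are zero. So Theorem 1(ii) applies to $\mathcal D_k$. Conversely, $N(\mathcal D_k)$ lies in the sectors $l>k$, by Lemma 2. For $s=1$, use $\binom{r+1}{2i+1}=\binom r{2i}+\binom r{2i+1}$. ∎

### 3.4 The smallest representation with a given reduction relation

For $1\le n\le m$, put
$$
\mu(m,n)=\sum_{l=1}^{\lfloor n/2\rfloor}(m-2l+1)(n-2l+1)=\binom{n+1}3+(m-n)\Big\lfloor\frac{n^2}4\Big\rfloor.
$$
By Proposition 1(b), the generator $y$ of $Y_1$ is an endomorphism of the layer $L_1=L_1(m)$. This layer is zero if $m=1$.

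**Lemma 7.** The endomorphism $y^{m-n}$ of $L_1(m)$ has rank $\mu(m,n)$.

*Proof.* Let $V(c)$ denote the irreducible $sl_2$-module of highest weight $c$. Write
$$
L_1=\bigoplus_{l=1}^{\lfloor m/2\rfloor}V(m-2l)\otimes U_l,
$$
where $y$ acts nilpotently on each $U_l$. Since $\dim C_{1,l}=l(m-l)$, we have $\dim U_l=m-2l+1$.

Modulo $y$, the relations $\rho_n=0$ give $p_2=p_3=\dots=0$, so $Q=1$ and $\mathcal E=e^{-p_1u}$. Hence
$$
C_{1,l}/yC_{1,l}=\mathbb C[p_1]/(p_1^{\,l},\,p_1^{\,m-l}),
$$
which has dimension $l$ for $2l\le m$. It follows that $\dim U_l/yU_l=1$, so $y$ is a single Jordan block on $U_l$. The rank of $y^{m-n}$ on $U_l$ is therefore $\max(n-2l+1,0)$. ∎

**Theorem 2.** Fix integers $1\le n_j\le m_j$. Among the representations (4) with orders $n_1,\dots,n_s$, there is one that is a quotient of all the others. Its dimension is
$$
\prod_j(m_j+1)\cdot\Big(1+\sum_j\frac{\mu(m_j,n_j)}{m_j+1}\Big).
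$$
Thus (3) holds, and equality is attained by exactly one representation.

*Proof.* Consider the module
$$
L=N^{\mathbf 0}/N(\mathcal D_1)=\bigoplus_j\Big(L_1(m_j)\otimes\bigotimes_{i\ne j}L_0(m_i)\Big).
$$
Let $\theta$ be the endomorphism of $L$ acting as $y^{m_j-n_j}$ on the $j$th summand. Sector 1 of $L$ is $\bigoplus_j y\,\mathbb C[y]/(y^{m_j})$, and the endomorphism $y$ acts there by multiplication. So the kernel of $\theta$ in sector 1 is $J=\bigoplus_j(y^{n_j})$.

Let $K^*\subset W$ be the inverse image of $\ker\theta$. Then $W/K^*$ has orders $n_j$, and its dimension is $\prod_j(m_j+1)+\operatorname{rank}\theta$. By Lemma 7 this is the stated number.

Now let $W/K$ be any representation with these orders. By Lemma 6, $K\subset N^{\mathbf 0}$. Let $\bar K$ be the image of $K$ in $L$. Its sector 1 is $J$, so the submodule $\theta(\bar K)$ has zero sector 1.

The inverse image of $\theta(\bar K)$ in $W$ therefore has zero sectors 0 and 1. By Lemma 6 and (10), it lies in $N(\mathcal D_1)$. Hence $\theta(\bar K)=0$, that is, $K\subset K^*$. ∎

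**Corollary 2.** Under the hypothesis of Conjecture 1 of [3], namely $n_j=m_j$ for all $j$, the smallest possible dimension of $V$ is
$$
\prod_j(m_j+1)\cdot\Big(1+\frac16\sum_jm_j(m_j-1)\Big).
$$
The conjectured equality $\dim V=2^r$ holds for all such $V$ if and only if $\sum_j\lfloor m_j/2\rfloor\le1$.

*Proof.* In this case $\theta$ is the identity, so the smallest representation is $M(\mathcal D_1)$. It equals $W$ exactly when $\mathcal D_1=\mathcal K$. ∎

### 3.5 The number of highest weight representations

**Theorem 3.** Arrange the multiplicities so that $m_1\ge m_2\ge\cdots$. There are only finitely many isomorphism classes of representations (4) if and only if $m_1\le5$ and $m_j\le2$ for all $j\ge2$. In all other cases, infinitely many of them have the same $sl_2$-character.

*Proof.* Let $Z_l\subset R_l$, for $2l\le m$, be the kernel of $E_0$. It is the multiplicity space of $V(m-2l)$ in $W(m)$, and its Hilbert series is $\binom ml_\tau-\binom m{l-1}_\tau$. In particular $Z_1$ has the basis $y,\dots,y^{m-1}$.

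Grade $W$ by total degree, and let $\mathfrak s=sl_2^{\oplus s}$ act factor by factor. Any $\mathfrak s$-submodule of one graded component, together with all higher components, is a $U$-submodule. So an infinite family with constant character exists whenever some graded component contains an irreducible $\mathfrak s$-module twice.

If $m_1\ge6$, the degree 4 part of $Z_2$ has dimension $3-1=2$. If $m_1,m_2\ge3$, the degree 3 part of $Z_1\otimes Z_1$ has dimension 2. This proves the infinite cases.

Now let $m=m_1\le5$ and $m_j\le2$ for $j\ge2$. The modules $W(1)$ and $W(2)$ are multiplicity free under $sl_2$. So each multiplicity space of $W$ under $\mathfrak s$ is a copy of some $Z_l\subset W(m)$. A submodule is determined by its intersections with these spaces. A single Jordan block has only finitely many invariant subspaces. It therefore suffices to find, for each $l$, an element of $U(\mathfrak g)$ acting on $Z_l$ as a single Jordan block.

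The space $Z_0$ is a line, and on $Z_1$ we take $H_1$. For $m=4$, the space $Z_2$ has one basis vector in degree 2 and one in degree 4. By Poincaré duality, multiplication by a suitable element of degree 2 sends the first to the second, and it kills the second.

It remains to treat $Z_2$ for $m=5$. It has one basis vector in each degree $2,\dots,6$. By (6), $E_0$ on $R_2$ sends $y_1^ay_2^b$ to $-y^{a+b}$ if $b>0$, and to $4y^a$ if $b=0$. In terms of Schur polynomials, the first three basis vectors are therefore
$$
v_2=s_2+2s_{11},\qquad v_3=2s_3+s_{21},\qquad v_4=s_{31}-3s_{22}.
$$
The complement $F_0R_1$ of $Z_2$ is spanned by $1$, $s_1$, $s_2-s_{11}$, $s_3-s_{21}$ and $s_{31}$. Pieri's rule gives
$$
s_1v_2=s_3+3s_{21},\qquad s_1v_3=3s_{31}+s_{22},\qquad s_1v_4=-2s_{32},\qquad s_1s_{32}=s_{33}.
$$
None of these lies in $F_0R_1$. The projection $\Pi$ of $R_2$ onto $Z_2$ along $F_0R_1$ is a polynomial in the Casimir operator of $sl_2$. Since $H_1=-2s_1$ on $R_2$, the operator $\Pi H_1$ is a single Jordan block on $Z_2$. ∎

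We close with some examples.

For $(m_1,m_2)=(2,1)$, the bounds (2) and (3) coincide. They give the dimensions 6 and 8 found in [3].

The conjecture first fails at $r=4$. For $(m_1,m_2)=(2,2)$ and for $m_1=4$, the representation $M(\mathcal D_1)$ satisfies its hypothesis and has dimension 15. For $m_1=4$ it is obtained from the Weyl module by imposing the single relation $(F_{1,1}F_{1,3}-F_{1,2}^2)\Omega=0$. The extreme dimensions for this highest weight are as follows.

| order $n_1$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| smallest dimension, from (3) | 5 | 8 | 11 | 15 |
| largest dimension, from (2) | 5 | 9 | 12 | 16 |

For one parameter of multiplicity 10, the representations $M(\mathcal D_0),\dots,M(\mathcal D_5)$ have dimensions $11$, $176$, $638$, $968$, $1023$, $1024$. All but the first satisfy the hypothesis of the conjecture.
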